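\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{{\tt x}}

\begin{document}

\title{A Short Proof of Hou's Theorem on Permutation Binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, permutation polynomial, power sum}

\subjclass[2020]{11T06, 11T55}

\begin{abstract}
For a prime power $q>2$, Hou determined the elements $t\in\F_q^*$ for which
$\x^{q-2}+t\x^{q^2-q-1}$ permutes $\F_{q^2}$. We give a self-contained proof
of about a page. Necessity comes from a sum with two terms, and sufficiency,
in all cases at once, from completing a square. The hypergeometric identity on
which the original proof rests, obtained there by computer, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Write $\F_q$ for the field of order $q$. By a {\em permutation polynomial} (PP)
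of $\F_q$ we mean a polynomial over $\F_q$ that acts bijectively on $\F_q$.
Deciding whether a polynomial is a PP can be hard even when it has only two
terms; see \cite{HPL,TF} for the present state of that problem.

Our aim is a simple proof of the following theorem, conjectured in \cite{FHL}
and proved by Hou \cite{Hou13}.

\begin{thm}\label{T1.1}
Suppose that $q>2$ and $t\in\F_q^*$. The binomial $f=\x^{q-2}+t\x^{q^2-q-1}$
is a PP of $\F_{q^2}$ in the following three cases and in no others:
\begin{itemize}
  \item [(i)] $t=1$ and $q\equiv 1\pmod 4$;
  \item [(ii)] $t=-3$ and $q\equiv \pm1\pmod{12}$;
  \item [(iii)] $t=3$ and $q\equiv -1\pmod 6$.
\end{itemize}
\end{thm}

We prove it in a form that merges the three cases and, at no extra cost, allows
$t\in\F_{q^2}^*$. This statement is also due to Hou
\cite[Theorems A and B]{Hou15}, who gives it for $x^{2q-1}+tx$, which equals
$f(x^{-q})$ on $\F_{q^2}^*$.

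\begin{thm}\label{T1.2}
Suppose that $q>2$ and $t\in\F_{q^2}^*$. The binomial
$f=\x^{q-2}+t\x^{q^2-q-1}$ is a PP of $\F_{q^2}$ if and only if $q$ is odd and
$(-t)^{\frac{q+1}2}\in\{-1,3\}$.
\end{thm}

In \cite{Hou13,Hou15}, sufficiency is proved by evaluating all power sums of
$f$, which requires a hypergeometric identity certified by Zeilberger's
algorithm. The recent classification of Tang and Fan \cite{TF} quotes the case
$(-t)^{(q+1)/2}=3$ rather than reproving it. A second approach, introduced by
Zieve \cite{Zie13}, passes to a rational function on the $(q+1)$st roots of
unity and transforms it into a monomial by linear fractional maps. Hou reports
in \cite[\S1]{Hou15} that a preprint of Zieve, which we have not seen, proves
sufficiency by means of such maps. The second approach also yields necessity,
through the classification of permutation rational functions of degree three
\cite{DZ22,FM}; see \cite[\S1]{DZ23} and \cite{LT}. The short proofs of that
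classification in \cite{DZ22} rely on the Weil bound and on a computer check
for $q\le9$.

Our proof uses only the Frobenius map and sums of roots of unity. Its main
point is the sufficiency argument: a failure of injectivity produces a square
root of $-t$ whose norm has the wrong sign. No linear fractional change of
variable is made, and neither the two values of $(-t)^{(q+1)/2}$ nor the
residues of $q$ modulo $3$ have to be separated.

Section 2 contains the proof of Theorem~\ref{T1.2}, and Section 3 translates
its condition into (i)--(iii). Section 4, which is not needed for either
theorem, recovers the hypergeometric identity.

\medskip

\noindent{\bf Remark.} Several ingredients are borrowed. The power sum used for
necessity is the $q$th power of the one chosen in \cite{Hou13}; we only shorten
its evaluation (compare \cite[\S3.1]{TF}). The passage from $f$ to the function
$g$ below is an instance of \cite[Lemma~2.1]{Zie09}, and writing $g$ as a
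fraction of low degree is the idea of \cite{Zie13}. Examining the numerator of
$g(u)-g(v)$ is a standard device, used for example in \cite{DZ22,TF}.

\section{Proof of Theorem~\ref{T1.2}}

Let $\mu=\{u\in\F_{q^2}:u^{q+1}=1\}$, so that $u^q=u^{-1}$ for $u\in\mu$. The
map $x\mapsto x^{q-1}$ sends $\F_{q^2}^*$ onto $\mu$ and takes each value $q-1$
times. We have $f(0)=0$ because $q>2$. For $x\in\F_{q^2}^*$ and $u=x^{q-1}$,
\begin{equation}\label{2.1}
f(x)=x^{-q}(t+u^2),\qquad\text{hence}\qquad f(x)^{q-1}=g(u):=u(t+u^2)^{q-1}.
\end{equation}
When $q$ is odd, we put $c=(-t)^{\frac{q+1}2}$; thus $c\ne0$ and $c^2=t^{q+1}$.

\medskip

($\Rightarrow$) Since $f$ is a PP and $0<2(q-1)<q^2-1$,
\begin{equation}\label{2.2}
-\sum_{u\in\mu}g(u)^2=\sum_{x\in\F_{q^2}}f(x)^{2(q-1)}
=\sum_{x\in\F_{q^2}}x^{2(q-1)}=0.
\end{equation}
The coefficient of $\x^k$ in $(1-\x)^{q-2}=(1-\x^q)(1-\x)^{-2}$ is $k+1$ for
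$0\le k<q$. So, with $z=-u^2/t$,
\[
\begin{split}
g(u)^2=(1+t^qu^2)(t+u^2)^{q-2}&=t^{q-2}(1-t^{q+1}z)(1-z)^{q-2}\\
&=t^{q-2}\sum_{k=0}^{q-1}(k+1-kt^{q+1})z^k.
\end{split}
\]
Now $\sum_{u\in\mu}z^k$ equals $(-t)^{-k}$ if $q+1$ divides $2k$, and $0$
otherwise. If $q$ were even, only $k=0$ would contribute, giving
$\sum_{u\in\mu}g(u)^2=t^{q-2}\ne0$. Thus $q$ is odd, and the contributions come
from $k=0$ and $k=\frac{q+1}2$. The latter equals $\frac12$ in $\F_q$, so
\eqref{2.2} gives
\[
0=1+\frac{3-c^2}{2c}=-\frac{(c+1)(c-3)}{2c}.
\]
Hence $c\in\{-1,3\}$.

\medskip

($\Leftarrow$) Here $q$ is odd, $c\in\F_q^*$, $c\neq1$, and $c^2-3=2c$.

$1^\circ$ If $t+u^2=0$ for some $u\in\mu$, then $c=u^{q+1}=1$, which is false.
So $f$ has no root in $\F_{q^2}^*$, and
\[
g(u)=u\,\frac{t^q+u^{-2}}{t+u^2}=\frac{t^qu^2+1}{u^3+tu}\qquad(u\in\mu).
\]

$2^\circ$ We claim that $g$ is injective on $\mu$. Suppose that $g(u)=g(v)$
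with $u,v\in\mu$ and $u\ne v$. Clearing denominators and dividing by $v-u$, we
get
\[
t^qu^2v^2-t^{q+1}uv+u^2+uv+v^2+t=0.
\]
Multiply by $t$ and use $t^{q+1}=c^2$ and $c^2-3=2c$:
\[
0=c^2u^2v^2-(c^2-3)tuv+t^2+t(u-v)^2=(cuv-t)^2+t(u-v)^2.
\]
Therefore $w=(cuv-t)/(u-v)$ satisfies $w^2=-t$, and so $w^{q+1}=c$. On the
other hand, since $c^q=c$ and $t^q=c^2/t$,
\[
w^q=\frac{cu^{-1}v^{-1}-c^2t^{-1}}{u^{-1}-v^{-1}}=\frac ct\,w,
\qquad\text{and so}\qquad w^{q+1}=\frac ct\,w^2=-c.
\]
This is a contradiction because $2c\ne0$.

$3^\circ$ Let $f(x)=f(y)$ with $x,y\in\F_{q^2}^*$. By \eqref{2.1} and
$2^\circ$, $x^{q-1}$ and $y^{q-1}$ have a common value $u$. Cancelling $t+u^2$
from $f(x)=f(y)$ leaves $x^{-q}=y^{-q}$, that is, $x=y$. As $0$ is the only
root of $f$ in $\F_{q^2}$, it follows that $f$ is a PP. \qed

\section{Proof of Theorem~\ref{T1.1}}

Each of (i)--(iii) forces $q$ to be odd, and so does the condition of
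Theorem~\ref{T1.2}. Assume therefore that $q$ is odd, and let $\eta$ be the
quadratic character of $\F_q$. For $t\in\F_q^*$ we have
$c=-t\,\eta(-t)\in\{t,-t\}$.

$1^\circ$ Since $t=-1$ gives $c=1$, we have $c=-1$ exactly when $t=1$ and
$\eta(-1)=1$. As $\eta(-1)=1$ means $q\equiv1\pmod4$, this is (i).

$2^\circ$ If $3\mid q$, then $c=3$, (ii) and (iii) are all impossible. If
$3\nmid q$, then $c=3$ exactly when
\[
t=-3,\ \ \eta(-1)\eta(-3)=1,\qquad\text{or}\qquad t=3,\ \ \eta(-3)=-1.
\]
Here $\eta(-3)=1$ means that $\x^2+\x+1$ has a root in $\F_q$, that is,
$q\equiv1\pmod3$. So the two alternatives are (ii) and (iii). \qed

\section{The Hypergeometric Identity}

Hou derived Theorem~\ref{T1.1} from an identity in characteristic zero. The
derivation can now be reversed, by running the power sum computation of
\cite[Lemma~3.2]{Hou13} over infinitely many prime fields. For an integer
$n\ge0$, put $\alpha=2n+1$ and
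\[
T(\x)=\sum_{k=0}^{\alpha}\binom\alpha k\binom{\x+3n+1-k}\alpha(-9)^k
\in\mathbb Q[\x].
\]
After multiplication by $2^\alpha\alpha!$, the following is
\cite[Theorem~1.2]{Hou13}.

\begin{thm}\label{T4.1}
For every $n\ge0$, $3\,T(0)+T(\frac12)=0$.
\end{thm}

\begin{proof}
Let $q>\alpha$ be a prime with $q\equiv-1\pmod6$, and let $t=3$. Then $c=3$ and
$f$ is a PP of $\F_{q^2}$. Since $0<(\alpha+1)(q-1)<q^2-1$, we get
$\sum_{u\in\mu}g(u)^{\alpha+1}=0$ as in \eqref{2.2}. With $z=-u^2/3$, the
function
\[
g(u)^{\alpha+1}=u^{-2n}(1+3u^2)^\alpha(3+u^2)^{q-1-\alpha}
\]
is a nonzero constant times $z^{-n}(1-9z)^\alpha(1-z)^{q-1-\alpha}$. This
involves only the powers $z^l$ with $-n\le l<q-n$. For $0\le l<q-n$ the
coefficient of $z^l$ is $T(l)$, because in $\F_q[\x]$
\[
(1-\x)^{q-1-\alpha}\equiv\sum_{j=0}^{q-1}\binom{j+\alpha}\alpha\x^j\pmod{\x^q},
\]
and $\binom{j+\alpha}\alpha=0$ for $-\alpha\le j<0$. Only $l=0$ and
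$l=\frac{q+1}2$ survive summation over $\mu$, whence
$T(0)+c^{-1}T(\frac{q+1}2)=0$ in $\F_q$. The coefficients of $T$ have
denominators prime to $q$, so $q$ divides the numerator of the rational number
$3\,T(0)+T(\frac12)$. There are infinitely many such primes $q$, so this number
is $0$.
\end{proof}

\end{document}
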